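\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Group of Real K3 Automorphisms with Mostly Real Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_A$ be McMullen's K3 surface $(1+x^2)(1+y^2)(1+z^2)+Axyz=2$. Cohen showed, with computer assistance, that for $A=10$ the product of the three natural involutions has more than half of its entropy on the real locus. We prove the same for every $|A|\geq 10$ and for every element of positive entropy in the group generated by these involutions. For the product itself, we raise Cohen's lower bound on the ratio of real to complex entropy from about $0.58$ to $0.669$ for $|A|\ge 10$, to $0.795$ for $|A|\geq 15$, and to $0.83$ for large $|A|$. The proofs need no computer.
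\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real K3 surface is a K3 surface $X$ together with an antiholomorphic involution, whose fixed locus is written $X(\R)$. If an automorphism $g$ of positive entropy commutes with the involution, set
\[
\rho(g)\coloneqq \frac{h_{top}(g,X(\R))}{h_{top}(g,X(\C))}\in[0,1].
\]
Cantat pointed out in \cite{CantatICM} that no example with $\rho(g)>\frac12$ was known. Cohen \cite{Cohen} found the first one: a single automorphism of a single surface. We show that on Cohen's surface, and on two half-lines of surfaces in the same family, the inequality holds throughout a non-elementary group of automorphisms.

We first recall some related results. Moncet proved that $\rho=\frac12$ on complex tori, and that $\rho$ can be arbitrarily small on K3 surfaces \cite{Moncet}. Cao has since constructed a K3 automorphism with $\rho=0$ and nonempty real locus \cite{Cao}. On rational surfaces $\rho=1$ occurs; see Diller--Kim \cite{DillerKim}. The closest result about a whole group concerns the affine cubics $x^2+y^2+z^2=xyz+D$, which also carry three involutions. Extending work of Casdagli \cite{Casdagli}, Cantat proved that for $D\geq4$ all hyperbolic elements of that group have equal real and complex entropy \cite{CantatBers}.

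Cohen punctures the real locus along a periodic orbit, located by certified computation, and computes the stretch factor of the resulting mapping class. We also use punctures, but ours follow true orbits only for a limited time and then jump. We bound what is lost at each jump, in a way that applies to all words at once.

\subsection{Setup and Main Theorem}
For nonzero $A\in\R$, let $X_A\subset(\mathbb P^1)^3$ be the closure of
\[
(1+x^2)(1+y^2)(1+z^2)+Axyz=2 .
\]
These surfaces were introduced by McMullen \cite{McMullen}. They are smooth K3 surfaces (see \cite{Cohen}). Let $\sigma_i$ be the involution exchanging the two roots of the equation in the $i$th variable, and put
\[
\Gamma_A\coloneqq\langle\sigma_1,\sigma_2,\sigma_3\rangle,\qquad f_A\coloneqq\sigma_3\circ\sigma_2\circ\sigma_1 .
\]
Cohen proved that $h_{top}(f_A,X_A(\C))=\ln\mu$, where $\mu\approx6.1393$ is the largest root of $t^6-5t^5-6t^4-5t^3-6t^2-5t+1$, and that $\rho(f_{10})\geq0.579\ldots$.

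\begin{thm}[Main Theorem]\label{main}
Let $|A|\geq10$.
\begin{enumerate}
\item Every $g\in\Gamma_A$ with $h_{top}(g,X_A(\C))>0$ satisfies $\rho(g)>\frac12$.
\item $h_{top}(f_A,X_A(\R))\geq\frac32\ln\left(1+2\cos\frac{2\pi}7\right)$, so $\rho(f_A)>0.669$.
\item If $|A|\geq15$, then $h_{top}(f_A,X_A(\R))\geq\ln(2+\sqrt5)$, so $\rho(f_A)>0.795$.
\item If $|A|$ is sufficiently large, then $\rho(f_A)>0.83$.
\end{enumerate}
\end{thm}

\begin{rem}
Some lower bound on $|A|$ is necessary, because $\rho(f_A)\to0$ as $A\to0$ \cite{Moncet}. We do not claim that $10$ is the best one. We also do not determine $\sup_A\rho(f_A)$, or whether $\frac12$ is the infimum of $\rho$ on $\Gamma_A$.
\end{rem}

\subsection{Outline}
Section \ref{sec:notation} cuts words into blocks and attaches a number $r_k$ to the $k$th block. In Section \ref{sec:complex} we show that complex degrees grow more slowly than $\prod r_k^2$. In Section \ref{sec:real} we show that real lengths grow at least like $\prod r_k$, and we deduce (1)--(3). Part (4) is proved in Appendix \ref{app:large}. Appendix \ref{app:misc} contains the elementary facts about $X_A(\R)$ that we need.

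\subsection{Notation}\label{sec:notation}
The map $x\mapsto-x$ identifies $X_A$ with $X_{-A}$ and respects the involutions. We therefore fix $A\geq10$ and let $X$ be the surface
\begin{equation}\label{eq:X}
(1+x^2)(1+y^2)(1+z^2)=2+Axyz .
\end{equation}
Put $s(t)\coloneqq t/(1+t^2)$ and $\chi(y,z)\coloneqq1-2/\big((1+y^2)(1+z^2)\big)$. Then $\sigma_1(x,y,z)=(x',y,z)$, where
\begin{equation}\label{eq:vieta}
x+x'=A\,s(y)s(z),\qquad xx'=\chi(y,z).
\end{equation}

Words in the $\sigma_i$ are reduced, and are read in the order in which their letters are applied. A \emph{blocked word} is a word cut into blocks of lengths $m_1,\dots,m_{N-1}\geq2$, so that each block uses only two letters and no block contains the last letter of the preceding block. We always assume $N\geq3$.

We label the coordinate functions met along a blocked word by vectors in $\Z^2$. Let $(v_0,w_1)$ be the standard basis and $v_1\coloneqq v_0+w_1$. Call the coordinates changed by the first and second letters $x_{v_0}$ and $x_{w_1}$, and the third coordinate $x_{v_1}$. Each letter is a \emph{flip}: it keeps two current functions $x_a,x_b$ and replaces the third by a new function, which we call $x_{a+b}$. We call the kept pair $\{a,b\}$ an \emph{edge}, and each successive triple of labels a \emph{triangle}. The triangles form a path in the Farey tessellation. The three functions of any triangle satisfy \eqref{eq:X}, and those of the last triangle are the coordinates of the word.

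One vertex $v_k$ is kept throughout block $k$. The triangles of that block are
\[
\{v_k,\tau^k_{j-1},\tau^k_j\}\quad(0\leq j\leq m_k),\qquad\text{where }\tau^k_j=\tau^k_0+jv_k\text{ for }j\geq0,
\]
and $v_{k+1}=\tau^k_{m_k}$. The first of them is $T_k\coloneqq\{v_{k-1},w_k,v_k\}$, with $w_k=v_k-v_{k-1}$, and the last is $T_{k+1}$. Put $\eps_k\coloneqq1$ if $\tau^k_0=v_{k-1}$ and $\eps_k\coloneqq-1$ if $\tau^k_0=w_k$. Thus $\eps_1=-1$, and we set $\eps_N\coloneqq-1$. Define
\[
n_k\coloneqq m_k+\tfrac12(1-\eps_k),\qquad m_k^+\coloneqq m_k+\tfrac12(1+\eps_{k+1}).
\]
Then $v_{k+1}=n_kv_k+\eps_kv_{k-1}$, and the triangles containing $v_k$ are $\{v_k,\tau^k_{j-1},\tau^k_j\}$ for $0\le j\le m_k^+$. Note that $n_k=2$ means $m_k=2$ and $\eps_k=1$.

Call an index $1\leq k\leq N-2$ \emph{wide} if $n_k=2$ and $m^+_{k+1}\geq3$. For wide $k$, put $i_k\coloneqq\lfloor m^+_{k+1}/3\rfloor$ and $\nu_k\coloneqq m_{k+1}-i_k$; then $\nu_k\geq m_{k+1}/2$. For other $k$, put $\nu_k\coloneqq1$. Finally, let
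\begin{equation}\label{eq:r}
r_{k+1}\coloneqq\begin{cases}(m_{k+1}+i_k+1)/2&\text{if $k$ is wide,}\\ (17m_{k+1}+6)/20&\text{otherwise.}\end{cases}
\end{equation}
In both cases $r_k=2$ if $m_k=2$, and $r_k\geq\frac52$ if $m_k\geq3$.

\section{Bounding $h_{top}(g,X(\C))$}\label{sec:complex}

\subsection{Background}
By Gromov and Yomdin \cite{Gromov,Yomdin}, $h_{top}(g,X(\C))=\ln\lambda$, where $\lambda$ is the spectral radius of $g^*$ on cohomology. Suppose $\lambda>1$ and let $\omega$ be an ample class. Then $\lambda^{-j}(g^j)^*\omega$ converges to a nonzero nef isotropic class, no nonzero multiple of which is integral (see \cite{CantatK3}). By the Hodge index theorem, this class has positive intersection with the fiber class $F$ of any coordinate function. Hence
\begin{equation}\label{eq:growth}
h_{top}(g,X(\C))=\lim_{j\to\infty}\tfrac1j\ln\big(F\cdot(g^j)^*\omega\big).
\end{equation}
We take $\omega$ to be the sum of the three fiber classes.

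Call a blocked word \emph{repeatable} if its first block does not contain its last letter. Its powers are then blocked words. Away from their two ends, the numbers $m_k,\eps_k,r_k$ repeat from one copy of the word to the next. Let $r(g)$ be the product of the $r_k$ over one such copy.

\begin{lem}\label{lem:parse}
If $g\in\Gamma_A$ has positive entropy, then some power of $g$ is conjugate in $\Gamma_A$ to a repeatable blocked word.
\end{lem}
\begin{proof}
Conjugate $g$ to a cyclically reduced word, of length $L$ say. By \eqref{eq:growth} it preserves no coordinate, so it contains all three letters. Repeat it periodically in both directions. For a position $j$, let $j'<j$ be the largest position such that all three letters occur in $[j',j]$. Then $(j',j]$ has length at least two and omits the letter in position $j'$. The map $j\mapsto j'$ has a periodic orbit in $\Z/L\Z$, and we cut along that orbit.
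\end{proof}

\subsection{Strategy}
We use the lines at infinity of $X$, which also underlie the computation in \cite{Cohen}, to bound the growth of degrees across one block. This gives the following.

\begin{prop}\label{prop:complex}
If $g$ is a repeatable blocked word of positive entropy, then $h_{top}(g,X(\C))<2\ln r(g)$.
\end{prop}

\subsection{Computations with degrees}
Let $F$ be the fiber class of $x_{v_0}$. Let $d(a)$ be its intersection number with a fiber of $x_a$. For vertices $a,b$ of a triangle, let $e(a,b)\geq0$ be its intersection number with the pair of lines $\{x_a=\infty,\ x_b=\pm i\}$.

Consider a flip from $\{a,b,c\}$ to $\{a,b,c'\}$. The fiber $x_a=\infty$ is the union of four lines, on which $x_b=\pm i$ or $x_c=\pm i$. Each fiber $x_b=\pm i$ is reduced, and consists of the line $x_a=\infty$, the line $x_c=\infty$, and a conic. By \eqref{eq:vieta}, $x_{c'}=\infty$ on the conic. Therefore
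\begin{equation}\label{eq:e}
d(a)=e(a,b)+e(a,c),\qquad 2d(b)=e(a,b)+e(c,b)+e(c',b).
\end{equation}
These relations hold for every flip, whether or not it occurs in the word. They give
\begin{equation}\label{eq:flip}
d(c)+d(c')=2d(a)+2d(b)-e(a,b)-e(b,a)=d(a)+d(b)+e(a,c)+e(b,c).
\end{equation}
Since $e(a,c)+e(b,c)\leq2d(c)$, we obtain
\begin{equation}\label{eq:trib}
d(c')\leq d(a)+d(b)+d(c).
\end{equation}

Put $M_k\coloneqq\max\{d(v_k),\,d(v_{k-1})+d(w_k)\}$ and $\kappa(m)\coloneqq\lceil5(m+1)^2/12\rceil$. For $m=0,\dots,6$, the values of $\kappa$ are $1,2,4,7,11,15,21$.

\begin{lem}\label{lem:fan}
$d(\tau^k_m)\leq\kappa(m)M_k$ for $0\leq m\leq m_k$.
\end{lem}
\begin{proof}
Continue the alternation of block $k$ indefinitely. Write $t_j=\tau^k_{j-1}$, $d=d(v_k)$, $d_j=d(t_j)$, $\alpha_j=e(t_j,v_k)$ and $\beta_j=e(v_k,t_j)$. The cases $m\leq3$ follow from \eqref{eq:trib}. By \eqref{eq:e} and \eqref{eq:flip},
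\[
\alpha_j+\alpha_{j+1}+\alpha_{j+2}=2d,\qquad\beta_j+\beta_{j+1}=d,\qquad d_{j+1}-2d_j+d_{j-1}=2d-\alpha_j-\beta_j .
\]
Let $e_1=e(t_1,t_0)=d_1-\alpha_1$. We have $e_1+\beta_0\leq2d_0$ and $\alpha_0\leq d_0$, so summation gives
\begin{align*}
d_5&=8d+3d_1+2e_1+2\beta_0+\alpha_0-4d_0\leq8d+3d_1+d_0,\\
d_6&=11d+4d_1+2e_1+3\beta_0+2\alpha_0-5d_0\leq11d+4d_1+3d_0 .
\end{align*}
Thus $d_5\leq11M_k$ and $d_6\leq15M_k$. Any six consecutive second differences sum to $5d$, so
\[
d_{j+6}-d_j=d_6-d_0+5jd\leq(15+5j)M_k=\big(\kappa(j+5)-\kappa(j-1)\big)M_k .
\]
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
Let $\Phi_k\coloneqq\max\{M_k,4d(v_{k-1})\}$. For $m\geq2$ we have $\kappa(m)\geq4$ and $\kappa(m)\geq\kappa(m-1)+1$. Hence Lemma \ref{lem:fan} gives
\[
\Phi_{k+1}\leq\kappa(m_k)M_k\leq\kappa(m_k)\Phi_k .
\]
If $n_k=2$, then \eqref{eq:trib} gives $d(w_{k+1})\leq2\Phi_k$ and $d(v_{k+1})\leq d(w_{k+1})+d(v_k)+d(v_{k-1})\leq\frac{13}4\Phi_k$. In this case $M_{k+1}\leq\frac{13}4\Phi_k$.

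Pair block $k$ with block $k+1$ whenever $n_k=2$ and $m\coloneqq m_{k+1}\geq3$. Across such a pair, $\Phi$ grows by a factor of at most
\[
\tfrac{13}4\kappa(m)<\big(m+\lfloor m/3\rfloor+1\big)^2\leq(r_kr_{k+1})^2 .
\]
For $m=3,4,5,6$ the strict inequality reads $22.75<25$, $35.75<36$, $48.75<49$ and $68.25<81$. For $m\geq7$ it follows from $\kappa(m)\leq\frac49(m+1)^2$ and $\sqrt{13}\,(m+1)<4m+1$.

If block $k$ is unpaired and $m_k\geq3$, then $k-1$ is not wide, and $\kappa(m_k)\leq\frac12(m_k+1)^2<r_k^2$. If $m_k=2$, then $\kappa(m_k)=r_k^2$. By \eqref{eq:growth}, the proposition follows unless all blocks have length two.

In that case $r(g)^2=2^L$, where $L$ is the length of $g$. By \eqref{eq:trib}, the degrees of the successive new vertices are bounded by an increasing sequence in which each term is the sum of the preceding three. Such a sequence has growth rate less than $2$, so $h_{top}(g,X(\C))<L\ln2$.
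\end{proof}

\section{Bounding $h_{top}(g,X(\R))$}\label{sec:real}

\subsection{Strategy}
Write $\Sigma\coloneqq X(\R)$, a compact surface in $\R^3$. By Yomdin's theorem \cite{Yomdin}, the entropy of a $C^\infty$ diffeomorphism of $\Sigma$ is at least the upper exponential growth rate of the lengths of the iterates of any smooth curve. We prove the following.

\begin{prop}\label{prop:real}
The image of the circle $\Sigma\cap\{x_{v_0}=0\}$ under a blocked word has length at least $r_2r_3\cdots r_{N-1}$.
\end{prop}

The plane covers a sphere with four branch points, and on this cover we compare the dynamics with the linear action of $GL_2(\Z)$. This comparison is classical \cite{Franks,Handel}, and the linear model is the Cayley cubic $D=4$ of \cite{CantatBers}. It needs branch points that follow a suitable orbit, and we have such an orbit for one block at a time. Between blocks we move the branch points, which displaces other orbits too. We confine the displaced orbits to explicit intervals in the linear model and count what remains. The ends of these intervals come from the finite orbit $\{(\pm1,0,0),(0,\pm1,0),(0,0,\pm1)\}$, in the spirit of forcing by saddle orbits \cite{Collins}.

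\subsection{Choosing the punctures}
Call a point of $\Sigma$ \emph{outer} at a triangle if the product of the three corresponding coordinates is positive, and \emph{inner} if it is negative. By \eqref{eq:X}, a point with $|x_a|>1$ is outer at every triangle containing $a$, and a point with $|x_a|\geq1$ is inner at none of them. Let $H$ be the group of order four that changes the signs of two coordinates. It commutes with the $\sigma_i$. We prove the next lemma in Appendix \ref{app:misc}.

\begin{lem}\label{lem:facts}
The following hold in $\Sigma$.
\begin{enumerate}
\item $\Sigma$ is a sphere, which the coordinate planes cut into eight cells as they do the round sphere.
\item The set $\{x>1,\,y>1\}$ is connected and meets $\{z>1\}$. Any point with $x\geq1$ and $y,z>0$ can be joined to $(1,0,0)$ within $\{x\geq1\}$.
\item No point is inner at two consecutive triangles. Along successive flips keeping $a$, the triangles at which a point with $|x_a|>\frac12$ is inner are at least three flips apart.
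\item For each $n\geq3$ there is a point $(x,t_0,t_1)$ with $x,t_0,t_n>1$, where $t_2,t_3,\dots$ are produced by successive flips keeping $x$.
\item There is a path of points $(x,t,t)$, with $t>1$ and $x,x'>\frac12$, that starts in $\{x>1\}$ and ends in $\{x'>1\}$. Along it, two flips keeping the first coordinate, applied to $(x,t,t)$ or to $(x',t,t)$, produce only positive coordinates.
\end{enumerate}
\end{lem}

Let $\cL_k\coloneqq\{x_{v_k}>1,\ x_{v_{k+1}}>1\}\subset\Sigma$. We choose a puncture $o_k\in\cL_{k-1}$ for each block.

If $n_k\geq3$, take $o_k\in\cL_{k-1}\cap\cL_k$, using (4).

If $n_k=2$, let $O_k$ be the open set of points with $x_{v_k},x_{w_{k+1}}>1$ and $x_{v_{k\pm1}}>\frac12$ that are outer at the following triangles:
\begin{itemize}
\item those obtained from $T_{k+1}$ by at most two flips keeping $v_{k+1}$;
\item those obtained from $\{v_{k-1},v_k,w_{k+1}\}$ by at most two flips keeping $v_{k-1}$.
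\end{itemize}
By (5), $O_k$ contains a path from $\cL_{k-1}$ to $\cL_k$. Let $o_k$ be its starting point.

For $1\leq k\leq N-2$, choose an $H$-equivariant homeomorphism $h_k$ of $\Sigma$ with $h_k(o_k)=o_{k+1}$, by pushing along paths. If $n_k\geq3$, it is supported in $H\cL_k$. If $n_k=2$, it is a homeomorphism supported in $HO_k$ followed by one supported in $H\cL_k$. In both cases:
\begin{equation}\label{eq:support}
\text{$h_k$ preserves $\{|x_{v_k}|>1\}$, and the signs of the coordinates of each triangle containing $v_k$.}
\end{equation}

\subsection{The branched cover}
For $a\in\Z^2$, put $\ell_a(\xi)\coloneqq\det(\xi,a)$. The map $\xi\mapsto(\cos\pi\ell_a(\xi))_{a\in T_1}$ identifies the quotient of $\R^2$ by the maps $\xi\mapsto\pm\xi+2\Z^2$ with a topological sphere in $\R^3$. The coordinate planes cut this sphere into eight cells, and integer translations act on it as $H$. Compose with an $H$-equivariant homeomorphism onto $\Sigma$ that preserves the signs of the coordinates and sends $(1,1,1)$ to $o_1$. This gives a branched cover $p_1:\R^2\to\Sigma$. Set $p_{k+1}\coloneqq h_k\circ p_k$, so that $p_k(0)=o_k$.

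\begin{lem}\label{lem:tiling}
For each triangle $T$ of block $k$ there is a homeomorphism $\phi_T$ of $\R^2$, commuting with the maps $\xi\mapsto\pm\xi+\Z^2$, such that $x_a\circ p_k$ has the sign of $\cos(\pi\ell_a\circ\phi_T)$ for all $a\in T$.
\end{lem}
\begin{proof}
Take $\phi_{T_1}=\mathrm{id}$. By \eqref{eq:support}, passing from $p_k$ to $p_{k+1}$ at $T_{k+1}$ changes nothing.

Consider a flip with edge $\{a,b\}$, and let $\phi$ be the homeomorphism before the flip. The cell $\{|\ell_a\circ\phi|,|\ell_b\circ\phi|\leq\frac12\}$ is a double cover of the bigon $\{x_a,x_b\geq0\}$, branched at $o_k$. The old and the new third coordinates are both positive at $o_k$. Each vanishes on an arc joining the points $(x_a,x_b)=(1,0)$ and $(0,1)$. By \eqref{eq:vieta}, they have opposite signs at each corner of the bigon.

Upstairs, each zero set is therefore a pair of arcs that join midpoints of sides and cut off two opposite corners. The old and new arcs cut off different corners. The same is true of $\cos\pi\ell_{a-b}$ and $\cos\pi\ell_{a+b}$. So we can modify $\phi$ equivariantly inside the cells to obtain the next homeomorphism.
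\end{proof}

The components of $\{x_a\circ p_k\neq0\}$ are strips, which we call \emph{$a$-strips}. On them, let $\Theta_a(\xi)$ be the integer nearest to $\ell_a(\phi_T\xi)$. It equals $\ell_a$ on $\Z^2$, and so does not depend on the triangle $T\ni a$. Call $\xi$ \emph{generic} if all $\Theta_a(\xi)$ are defined. Call $\xi$ outer or inner at a triangle of block $k$ if $p_k\xi$ is.

Suppose a path in $\{x_a>0\}$ joins $o_k$ to the point where $x_a=1$ and the other two coordinates vanish. It lifts to a path from $0$ to an odd multiple of $a/2$. Half-turns about these two points extend the lift to a periodic curve, which separates the two boundary lines of the $a$-strip through $0$. We call this curve and its integer translates \emph{walls}.

The zero sets belonging to a triangle $\{a,b,a+b\}$ tile the plane by hexagons centered at the points of $\Z^2$, and by triangular tiles. Outer points lie in the hexagons, and satisfy $\Theta_{a+b}=\Theta_a+\Theta_b$. Inner points lie in the triangular tiles. Such a tile has one side on the boundary of its $a$-strip. We say that its points \emph{lean up} at $a$ if $\Theta_a$ increases across that side, and \emph{lean down} otherwise. An inner point satisfies one of the following:
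\begin{equation}\label{eq:lean}
\begin{aligned}
\Theta_{a+b}&=\Theta_a+\Theta_b+1,&&\text{leaning up at $a$ and $b$, and down at $a+b$;}\\
\Theta_{a+b}&=\Theta_a+\Theta_b-1,&&\text{leaning down at $a$ and $b$, and up at $a+b$.}
\end{aligned}
\end{equation}

\begin{lem}\label{lem:lean}
No point leans up at a vertex $a$ for one triangle and down at $a$ for another.
\end{lem}
\begin{proof}
If $a$ lies in at most two triangles, this follows from Lemma \ref{lem:facts}(3). Otherwise, either $a=v_k$, or $a=w_k$ and $a$ lies in $T_k$ and the two triangles next to it. By \eqref{eq:support}, the triangular tiles of all triangles containing $a$ can be computed with $p_k$. It suffices to find a wall that avoids them.

For $a=v_k$, use a path in $\{x_a\geq1\}$, given by Lemma \ref{lem:facts}(2). For $a=w_k$, first move from $o_k$ within $\cL_{k-1}$ to a point with $x_a>1$, and then continue within $\{x_a\geq1\}$. The first part of this path is outer at all three triangles, since each contains $v_{k-1}$ or $v_k$.
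\end{proof}

\begin{lem}\label{lem:index}
Let $\xi$ be generic, let $\{a,b\}$ be an edge, and let $v=\alpha a+\beta b$ be $v_0$ or $v_N$. Then
\[
|\Theta_v|\leq|\alpha|\left(|\Theta_a|+\tfrac12\right)+|\beta|\left(|\Theta_b|+\tfrac12\right)
\]
at $\xi$. If $\xi$ is outer at every triangle containing $a$, the first $\frac12$ may be omitted.
\end{lem}
\begin{proof}
Follow the triangles from $\{a,b\}$ towards $v$. When going backwards, change the signs of the labels so that each new vertex is the sum of the two kept ones, with $\Theta_{-c}=-\Theta_c$. Thus $\alpha,\beta\geq0$.

Let $\Theta^+_c$ be $\Theta_c+\frac12$ if $\xi$ leans up at $c$, and $\Theta_c$ otherwise. Let $\ell$ be the linear form whose values at $a$ and $b$ are the two parentheses in the asserted bound. It takes values in $\frac12\Z$ on $\Z^2$, and is never integral on both vectors of a basis. We have $\Theta^+\leq\ell$ at $a$ and $b$, and we show that this passes from any edge $\{c,c'\}$ to $c+c'$.

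If $\xi$ is outer at $\{c,c',c+c'\}$, then $\Theta_{c+c'}=\Theta_c+\Theta_{c'}\leq\ell(c+c')-\frac12$. In the first case of \eqref{eq:lean}, Lemma \ref{lem:lean} gives $\Theta^+_{c+c'}=\Theta_{c+c'}=\Theta^+_c+\Theta^+_{c'}$. In the second case, $\Theta^+_{c+c'}<\Theta_c+\Theta_{c'}$. Hence $\Theta_v\leq\ell(v)$. The lower bound is symmetric.
\end{proof}

\subsection{Locating the displaced orbits}
Put
\[
S(\xi)\coloneqq\det(v_0,\xi),\qquad U\coloneqq\ell_{v_N},\qquad q_k\coloneqq S(v_k).
\]
Then $S$ is positive at all vertices but $v_0$, and $q_1=1$, $q_2\geq3$, $q_{k+1}\geq2q_k$. For a vertex $a\neq v_0$, let
\[
Z(a)\coloneqq\{P\in\Z^2\mid-S(a)/2<S(P)\leq S(a)/2\}.
\]
The map $\ell_a:Z(a)\to\Z$ is a bijection, and $Z(v_{k-1})\subset Z(w_k)\subset Z(v_k)$ for $k\geq2$. The line $\{S=\frac12\}$ covers the circle $\{x_{v_0}=0\}$ under $p_1$.

\begin{lem}\label{lem:displaced}
Suppose that $S(\xi)=\frac12$, that $j=\Theta_{v_N}(\xi)$ is defined, and that $p_{k+1}\xi\neq p_k\xi$. Then one of the following holds:
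\begin{enumerate}
\item[(a)] $|j-U(P)|\leq\frac12|U(v_{k+1})|$ for some $P\in Z(v_k)$;
\item[(b)] $k$ is wide, and $|j-U(P)|\leq\frac12|U(\tau^{k+1}_{i_k})|$ for some $P\in Z(w_k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Either $p_{k+1}\xi\in H\cL_k$, or $n_k=2$ and both $p_k\xi$ and $p_{k+1}\xi$ lie in $HO_k$. Both conditions are open, so we may work at generic points near $\xi$. Let $P$ be the center of the hexagon of $T_{k+1}$ containing $\xi$, and write $\Theta'_a=\Theta_a-\ell_a(P)$. Lemma \ref{lem:index} also holds for $\Theta'$, by translation. Moreover, $\Theta'$ vanishes on $T_{k+1}$, and continues to vanish in either direction as long as the point remains outer.

In the first case, \eqref{eq:support} shows that the point is outer at all triangles containing $v_k$ or $v_{k+1}$. Lemma \ref{lem:index} gives $|\Theta'_{v_0}|\leq S(v_k)/2$ and $|\Theta'_{v_N}|\leq|U(v_{k+1})|/2$. On the two sides of the line $\{S=\frac12\}$, the values of $\Theta'_{v_0}$ are $S(P)$ and $S(P)-1$. Hence $P\in Z(v_k)$, and (a) holds.

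In the second case, the definition of $O_k$ and \eqref{eq:support} show that the point is outer throughout block $k$, and at both triangles containing $w_k$. The same argument gives $P\in Z(w_k)$. The point is also outer at the first three triangles of block $k+1$. If $m^+_{k+1}=2$, these are all the triangles containing $v_{k+1}$, and (a) holds.

Otherwise $k$ is wide. Write $i=i_k$ and $\tau=\tau^{k+1}$. By Lemma \ref{lem:facts}(3) and \eqref{eq:lean}, $|\Theta'_{\tau_{3i-1}}|\leq i-1$. Since $3i\leq m^+_{k+1}$, the pair $\{v_{k+1},\tau_{3i-1}\}$ is an edge. Writing $v_N=\alpha v_{k+1}+\beta\tau_{3i-1}$, we obtain
\[
|\Theta'_{v_N}|\leq\tfrac12\big(\alpha+(2i-1)\beta\big)=\tfrac12|U(\tau_i)| .\qedhere
\]
\end{proof}

\subsection{Counting what remains}\label{sec:count}
For $1\leq k\leq N-2$ and $P\in Z(v_k)$, the \emph{hole} of level $k$ and center $P$ is the interval $[U(P-\eta/2),U(P+\eta/2)]$. Here $\eta=\pm\tau^{k+1}_{i_k}$ if $k$ is wide and $P\in Z(w_k)$, and we then call the hole \emph{large}. Otherwise $\eta=\pm v_{k+1}$, and the hole is \emph{small}. The sign is chosen so that $U(\eta)>0$. The points $P\pm\eta/2$ are the \emph{ends} of the hole. Everything is periodic under translation by $v_0$, and we count modulo $U(v_0)=q_N$.

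For any edge, $v_N$ is a combination of its two vectors with positive integer coefficients. This has two consequences. First,
\begin{equation}\label{eq:eta}
\big(\ell_{v_{k+1}}(\eta),\ell_{v_{k+2}}(\eta)\big)=\begin{cases}(0,1)&\text{for a small hole,}\\(1,\nu_k)&\text{for a large hole.}\end{cases}
\end{equation}
Second, there is $\alpha>0$, depending on $k$, such that
\begin{equation}\label{eq:U}
|U(\tau^{k+1}_j)|=\alpha+(m^+_{k+1}-1-j)\,|U(v_{k+1})|\qquad(-1\leq j<m^+_{k+1}).
\end{equation}
In particular $|U(v_{k+1})|\leq U(\eta)\leq|U(\tau^{k+1}_0)|$. So the integer $j$ of Lemma \ref{lem:displaced} lies in a hole. Also $|S(\eta)|\leq q_{k+2}-q_{k+1}$, so every end $\zeta$ of level $k$ satisfies
\begin{equation}\label{eq:end}
2|S(\zeta)|<q_{k+2}.
\end{equation}

\begin{claim}\label{claim:farey}
Let $\{a,b\}$ be an edge, and let $z\in\Z^2$ be nonzero with $|S(z)|<S(a)+S(b)$. Then $|U(z)|\geq\min\{|U(a)|,|U(b)|\}$ and $U(z)\ell_a(z)\geq0$.
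\end{claim}
\begin{proof}
Write $z=\alpha a+\beta b$ and $v_N=\alpha'a+\beta'b$. Then $\alpha\beta\leq0$, while $\alpha'=|U(b)|$ and $\beta'=|U(a)|$ are positive. Up to a common sign, $U(z)=\alpha'\beta-\beta'\alpha$ and $\ell_a(z)=\beta$.
\end{proof}

\begin{claim}\label{claim:nested}
Holes of the same level have disjoint interiors. If $\zeta$ is an end of level less than $k$, then $U(\zeta)$ is not interior to any hole of level $k$.
\end{claim}
\begin{proof}
Write $\tau=\tau^{k+1}$. Apply Claim \ref{claim:farey} and \eqref{eq:U} to the edges $\{\tau_{-1},\tau_0\}$ and $\{\tau_0,v_{k+1}\}$. For nonzero $z\in\Z^2$ we get
\[
|S(z)|<q_{k+1}\ \Rightarrow\ |U(z)|\geq|U(\tau_0)|,\qquad |S(z)|<q_k+q_{k+1}\ \Rightarrow\ |U(z)|\geq|U(v_{k+1})| .
\]
The first implication, applied to the difference of two centers, gives disjointness.

Now let $P$ be the center of a hole of level $k$, and let $z=2(\zeta-P)\neq0$. If the hole is small, use \eqref{eq:end} and the second implication. If it is large, then $n_k=2$. Write $\zeta=P'\pm\eta'/2$ with $P'\in Z(v_{k-1})$. At level $k-1$, the vector $\pm\eta'$ is $v_k$ or $v_k+v_{k-1}$, so $|S(\eta')|\leq q_k+q_{k-1}$ at all levels below $k$. Since $2|S(P'-P)|<q_{k-1}+S(w_k)=q_k$, we have $|S(z)|<2q_k+q_{k-1}=q_{k+1}$. The first implication applies.
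\end{proof}

Remove the holes from $\R/q_N\Z$ level by level. By Claim \ref{claim:nested}, each hole either lies in an earlier one, or is \emph{new} and lies in the closure of one remaining interval. We keep remaining intervals of length zero. Let $L_k$ and $G_k$ be the numbers of new small and new large holes of level $k$. Put
\[
B_k\coloneqq L_k+G_k,\qquad C_k\coloneqq\sum_{j\leq k}B_j,\qquad V_k\coloneqq v_0-\sum\eta,\qquad W_k\coloneqq\ell_{v_{k+1}}(V_{k-1}),
\]
where $V_k$ involves the new holes of levels at most $k$. There are no holes of level $k\leq0$, and we set $W_k=0$ for $k<0$.

After level $k\geq1$, there remain $C_k$ intervals $(U(\zeta),U(\zeta'))$, and the vectors $\zeta'-\zeta$ sum to $V_k$. The total length left at the end is $W_{N-1}$. By \eqref{eq:eta},
\begin{equation}\label{eq:W}
W_{k+1}=n_{k+1}W_k+\eps_{k+1}(W_{k-1}-G_{k-1})-L_k-\nu_kG_k .
\end{equation}
Let $G^-_k$ be $G_k$ if $\eps_{k+2}=-1$, and $0$ otherwise. Put
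\[
D_k\coloneqq W_{k-1}-B_{k-1},\qquad E_k\coloneqq C_{k-3}+G^-_{k-2}.
\]

\begin{claim}\label{claim:count}
$B_k\leq D_k+E_k$. If $k$ is wide, then also $G_k\leq D_k-W_{k-2}+C_{k-3}$.
\end{claim}
\begin{proof}
Let $a=v_k$, or let $a=w_k$ with $k$ wide. We first show that at most $\ell_a(V_{k-3})+C_{k-3}$ points $P\in Z(a)$ have $U(P)$ in the intervals remaining after level $k-3$. For $k\leq3$ this is clear, as $Z(a)$ has $\ell_a(v_0)$ points modulo $v_0$.

For $k>3$, let $(U(\zeta),U(\zeta'))$ be one of these intervals. There is an edge $\{a,b\}$ with $S(a),S(b)\geq q_{k-1}$. By \eqref{eq:end}, Claim \ref{claim:farey} applies to $2(P-\zeta)$, to $2(\zeta'-P)$, and to $2(\zeta'-\zeta)$ if it is nonzero. Hence $\ell_a(\zeta)\leq\ell_a(\zeta')$, and every $P\in Z(a)$ with $U(P)$ in the interval satisfies
\begin{equation}\label{eq:between}
\ell_a(\zeta)\leq\ell_a(P)\leq\ell_a(\zeta').
\end{equation}
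There are at most $\ell_a(\zeta'-\zeta)+1$ such $P$, and we sum over the intervals.

The points just counted include the centers of the new holes of level $k-1$ and of the new small holes of level $k-2$. They include $B_k$ centers of level $k$ if $a=v_k$, and $G_k$ if $a=w_k$. For each new large hole of level $k-2$, with center $P$, they also include the points
\[
P+jv_{k-1},\qquad 2|j|\leq m^+_{k-1}-1-i_{k-2}.
\]
Indeed, these map into the interior of the hole by \eqref{eq:U}. They belong to $Z(w_k)$ because $S(w_k)\geq q_{k-2}+(m_{k-1}-1)q_{k-1}$. There are at least $\nu_{k-2}$ of them if $\eps_k=1$, and at least $\nu_{k-2}-1$ otherwise.

Both inequalities now follow from
\[
\ell_{v_k}(V_{k-3})=W_{k-1}+L_{k-2}+\nu_{k-2}G_{k-2},\qquad\ell_{w_k}(V_{k-3})=\ell_{v_k}(V_{k-3})-W_{k-2},
\]
together with the fact that $\eps_k=1$ when $k$ is wide.
\end{proof}

Let $\gamma_k$ be $\frac12$ if $\eps_{k+1}=1$ and $\frac13$ otherwise, and put $\Psi_k\coloneqq W_k+\gamma_kL_{k-1}$.

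\begin{lem}\label{lem:induction}
For $1\leq k\leq N-2$, we have $B_k+B_{k-1}\leq\frac35\Psi_k$ and $\Psi_{k+1}\geq r_{k+1}\Psi_k+2G^-_{k-1}$.
\end{lem}
\begin{proof}
We have $\Psi_0=1$ and $\Psi_1=q_2\geq3$. Assume the lemma for indices below $k$. Then $\Psi_j\geq2\Psi_{j-1}+2G^-_{j-2}$ for $j\leq k$. It follows that
\begin{equation}\label{eq:bounds}
C_j\leq\tfrac45\Psi_j\quad(j<k),\qquad L_{j-1}\leq\tfrac3{10}\Psi_j\ \text{ and }\ \tfrac{17}{20}\Psi_j\leq W_j\leq\Psi_j\quad(j\leq k).
\end{equation}
So for $1\le j\leq k$, Claim \ref{claim:count} gives
\begin{equation}\label{eq:BB}
B_j+B_{j-1}\leq\tfrac65\Psi_{j-1}+G^-_{j-2}\leq\tfrac35\Psi_j ,
\end{equation}
which contains the first assertion. If $j\leq k$ is wide, then $2E_j=2C_{j-3}\leq\frac45\Psi_{j-2}\leq W_{j-2}$, so
\begin{equation}\label{eq:G}
G_j\leq D_j-E_j .
\end{equation}

\textbf{Step 1: $2E_k\leq D_k$.} We have $D_k\geq\Psi_{k-1}-B_{k-1}-L_{k-2}$. If $G^-_{k-2}=0$, this is at least $\frac25\Psi_{k-1}\geq2C_{k-3}=2E_k$.

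Otherwise $k-2$ is wide and $m_{k-1}=m^+_{k-1}\geq3$, so $\Psi_{k-1}\geq\frac52\Psi_{k-2}$. Also $G^-_{k-3}=0$, because $m_{k-2}=2$. Thus \eqref{eq:BB} gives $D_k\geq\frac{13}{10}\Psi_{k-2}+G_{k-2}$. By \eqref{eq:G}, $G_{k-2}\leq W_{k-3}\leq\frac12\Psi_{k-2}$. Hence $2E_k\leq\frac45\Psi_{k-2}+2G_{k-2}\leq D_k$.

\textbf{Step 2: $(1-\gamma)L_k+\nu G_k\leq\nu D_k$, where $\gamma=\gamma_{k+1}$ and $\nu=\nu_k$.} If $k$ is not wide, the left side is at most $\frac23(D_k+E_k)\leq D_k$. If $k$ is wide, Claim \ref{claim:count} and \eqref{eq:G} bound it by
\[
(1-\gamma)(D_k+E_k)+(\nu-1+\gamma)(D_k-E_k)=\nu D_k+(2-2\gamma-\nu)E_k .
\]
The last coefficient is negative if $\nu\geq2$. If $\nu=1$, then $m_{k+1}=2$ and $m^+_{k+1}=3$, so $\gamma=\frac12$ and the coefficient vanishes.

\textbf{Step 3.} Write $m,n,\eps$ for $m_{k+1},n_{k+1},\eps_{k+1}$. By \eqref{eq:W} and Step 2,
\[
\Psi_{k+1}\geq n\Psi_k-(\nu-\eps)(W_{k-1}-G_{k-1})+(\nu-n\gamma_k)L_{k-1}.
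\]
Since $W_{k-1}\leq\frac12\Psi_k$ and $n\gamma_k\leq m/2$, this gives
\[
\Psi_{k+1}\geq\Big(m-\frac{\nu-1}2\Big)\Psi_k+2G^-_{k-1}-\Big(\frac m2-\nu\Big)L_{k-1}.
\]
If $k$ is wide, then $\nu\geq m/2$ and the first coefficient is $r_{k+1}$. Otherwise $\nu=1$, and we use $L_{k-1}\leq\frac3{10}\Psi_k$ together with $m-\frac3{10}(\frac m2-1)=r_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
By Lemma \ref{lem:induction}, the bounds \eqref{eq:bounds} hold with $k=N-1$. So the number of $j\in\Z/q_N\Z$ lying in no hole is at least
\begin{equation}\label{eq:survivors}
W_{N-1}-C_{N-2}\geq\tfrac9{20}\Psi_{N-1}\geq r_2\cdots r_{N-1}.
\end{equation}
Translation by $v_0$ increases $\Theta_{v_N}$ by $q_N$. Hence the line $\{S=\frac12\}$ contains, for each such $j$, an open arc crossing the strip $\{\Theta_{v_N}=j\}$. By Lemma \ref{lem:displaced}, $p_1=p_{N-1}$ on these arcs. Their images in the circle $\{x_{v_0}=0\}$ are disjoint, since $p_1$ is injective on the line modulo $2v_0$.

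By the choice of $o_{N-1}$ and Lemma \ref{lem:facts}(2), each $v_N$-strip contains a wall on which $|x_{v_N}\circ p_{N-1}|>\frac12$. So along each arc, $|x_{v_N}|$ rises from $0$ above $\frac12$ and returns to $0$. Since $x_{v_N}$ is a coordinate of the word, each arc contributes at least $1$ to the length of the image.
\end{proof}

\subsection{Application to $\Gamma_A$ and to $f_A$}
\begin{proof}[Proof of Theorem \ref{main}(1)]
The ratio $\rho$ is unchanged by taking powers and by conjugation in $\Gamma_A$. By Lemma \ref{lem:parse}, we may assume that $g$ is a repeatable blocked word. Apply Proposition \ref{prop:real} to its powers. Yomdin's theorem and Proposition \ref{prop:complex} give
\[
h_{top}(g,X(\R))\geq\ln r(g)>\tfrac12h_{top}(g,X(\C)).\qedhere
\]
\end{proof}

Now let $f=\sigma_3\circ\sigma_2\circ\sigma_1$. Then $f^2$ is the repeatable word $12\,|\,31\,|\,23$. In its powers, $m_k=2$, $\eps_k=-1$ and $n_k=3$ for all $k$, and no index is wide.

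\begin{proof}[Proof of Theorem \ref{main}(2)]
Here $U(v_k)>0$ for all $k<N$, so holes of level $j$ have $\eta=v_{j+1}$. We claim that the inequalities \eqref{eq:between}, with $a=v_k$, are strict. Write $\zeta=P'+v_{j+1}/2$ with $P'\in Z(v_j)$. If $\ell_{v_k}(P)=\ell_{v_k}(\zeta)$, then $P-\zeta$ is a positive multiple of $v_k/2$, so $2S(P-P')\geq q_{j+1}+q_k$. This is impossible for $P\in Z(v_k)$. The other end is treated in the same way.

The term $C_{k-3}$ therefore disappears from Claim \ref{claim:count}, leaving $B_k+B_{k-1}\leq W_{k-1}$. Adding two consecutive instances of \eqref{eq:W}, we get
\[
W_{k+1}\geq2W_k+W_{k-1}-W_{k-2}.
\]
Let $\theta=1+2\cos\frac{2\pi}7=2.2469\ldots$, the largest root of $t^3-2t^2-t+1$. The numbers $Y_k=W_k+(\theta-2)W_{k-1}-W_{k-2}/\theta$ satisfy $0<Y_k\leq2W_k$ and $Y_{k+1}\geq\theta Y_k$. By \eqref{eq:survivors}, lengths grow at least like $\theta^N$. As $f^2$ has three blocks, $h_{top}(f,X(\R))\geq\frac32\ln\theta>1.2143$. Finally, $\ln\mu<1.8148$.
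\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Lemma \ref{lem:period}, there is a point $o$ at which the successive coordinates along $123123\ldots$ alternate between two positive numbers. Take $o_k=o$ and $h_k=\mathrm{id}$ for all $k$. Lemma \ref{lem:tiling} still holds, since it uses only the positivity of the coordinates of the punctures.

Now no orbit is displaced, so all $q_N$ strips contribute to the length. Since $o$ has only finitely many coordinate triples, the $v_N$-strips contain walls on which $|x_{v_N}|$ is bounded below independently of $N$. Lengths therefore grow at least like $q_N$, and $q_{k+1}=3q_k-q_{k-1}$. Hence
\[
h_{top}(f,X(\R))\geq\tfrac32\ln\tfrac{3+\sqrt5}2=\ln(2+\sqrt5)>1.4436 .\qedhere
\]
\end{proof}

\appendix

\section{A horseshoe for large $A$}\label{app:large}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Define functions $x_n$ on $\Sigma$ by $f^j=(x_{3j},x_{3j+1},x_{3j+2})$. By \eqref{eq:vieta},
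\begin{equation}\label{eq:rec}
x_n+x_{n+3}=A\,s(x_{n+1})s(x_{n+2}),\qquad x_nx_{n+3}=\chi(x_{n+1},x_{n+2}).
\end{equation}
All estimates below are uniform as $A\to\infty$. A \emph{crossing at time $n$} is an arc on which $x_n$ has range $[-3,3]$ and $|x_{n-3}|\leq A^{-1/2}$. It has \emph{type I} if $|x_{n-2}|\geq\frac12$ on it, and \emph{type II} if $|x_{n-1}|\geq\frac12$ on it.

The first equation in \eqref{eq:rec} gives the following rule. Suppose that on some arc $x_{n-3}=O(1/A)$, while $x_{n-2}$ and $x_{n-1}$ are within $o(1)$ of fixed continuous functions of a parameter $t$ that covers a fixed compact interval. If one function changes sign and the other has modulus greater than $\frac12$, then the arc contains a crossing at time $n$ of the corresponding type. In particular, the circle $\{x_{-3}=0\}$ contains a crossing of type I at time $0$.

Consider any crossing at time $0$, and put $t=x_0$. Let $\varphi(t)=\chi(0,t)=(t^2-1)/(t^2+1)$ and $\psi(t)=2t^3/(1+t^4)$. We write $\approx$ for equality up to $o(1)$.

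\textbf{Type I.} By \eqref{eq:rec}, $x_{-2}\approx\pm1$, $x_{-1}=O(1/A)$ and $x_1\approx\pm\varphi(t)$. So there are three crossings at time $2$: one of type II with $|t|\leq\frac14$, and two of type I with $\frac34\leq|t|\leq\frac54$. For $\frac32\leq|t|\leq2$, we find successively
\[
|x_2|\asymp A,\quad x_3\approx1/t,\quad x_4\approx\pm1/\varphi(t),\quad x_5=O(1/A),\quad x_6\approx\psi(t),\quad x_7\approx\pm\varphi(t)\varphi(\psi(t)).
\]
Here $|\psi|>\frac12$ and $\psi(\frac32)>1>\psi(2)$. This gives two crossings of type I at time $8$.

\textbf{Type II.} Now $x_{-2}=O(1/A)$ and $x_{-1}\approx\pm1$. So there is a crossing of type I at time $1$, with $|t|\leq\frac14$. For $\frac34\leq|t|\leq\frac54$, we find
\[
|x_1|\asymp A,\quad x_2\approx\pm1,\quad x_3\approx1/t,\quad x_4=O(1/A),\quad x_5\approx\mp\varphi(t),\quad x_6\approx-\psi(t).
\]
Again $|\psi|>\frac12$. This gives two crossings of type II at time $7$.

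In each case the new crossings are disjoint. For $A$ large, we can iterate the construction. The numbers of crossings of type I that it produces at time $n$ have generating function $1/(1-R(z))$, where
\[
R(z)=2z^2+2z^8+\frac{z^3}{1-2z^7}.
\]
Since $R(0.605)>1$, the variation of $x_n$ along the circle has upper growth rate greater than $1/0.605$. By Yomdin's theorem, $h_{top}(f,X(\R))>-3\ln0.605>1.5075>0.83\ln\mu$.
\end{proof}

\section{Miscellaneous}\label{app:misc}

\begin{proof}[Proof of Lemma \ref{lem:facts}]
We use the points $(x,t,t)$ with $t\geq1$ several times. They are given by
\begin{equation}\label{eq:diag}
(1+t^2)^2(1+x^2)-At^2x-2=0 .
\end{equation}
At $x=1$, the left side equals $2t^2(t^2-t_*^2)$, where $t_*^2\coloneqq A/2-2\geq3$. The product of the two roots lies in $(0,1)$. So the larger root exceeds $1$ for $1\leq t<t_*$ and equals $1$ for $t=t_*$. For $t>t_*$, any real roots lie in $(0,1)$.

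(1) For all real $A$, including $0$, the real locus is smooth and has no points at infinity. By Ehresmann's theorem it is diffeomorphic to the one for $A=0$, which is a sphere. Each coordinate plane cuts it transversally in one circle, and any two of these circles cross in two points.

(2) For $x,y>0$, the equation in $z$ has real roots exactly when $A^2s(x)^2s(y)^2\geq4\chi(x,y)$. This condition is preserved when $x\geq1$ decreases towards $1$, and likewise for $y$. So it defines a bounded, path-connected region in $(1,\infty)^2$. The two roots agree at some point of that region, so the set above it is connected. That set meets $\{z>1\}$, by \eqref{eq:diag} with $1<t<t_*$.

For the second statement, first decrease $x$ to $1$. There the condition becomes $y^2\leq A^2/16-1$, so we can then decrease $y$ to $0$.

(3) By \eqref{eq:vieta}, $xyz+x'yz\geq0$, which proves the first statement. Suppose that both flips of $(x,y,z)$ keeping $x$ are inner. Using $H$ and symmetry, we may assume $x>0$ and $y\geq z>0$. Then $\chi(x,y)<0$, so
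\[
Axz^2\leq Axyz=(1+x^2)(1+y^2)(1+z^2)-2<2z^2 .
\]
Thus $x<2/A<\frac12$.

(4) For $n=3$, take $t_1=t_2=\frac12$. The left side of \eqref{eq:diag} is negative at $(x,t)=(\frac32,\frac12)$, so there is a root $x>\frac32$. Then $t_0=t_3=2\chi(x,\frac12)>\frac{66}{65}$.

For $n\geq4$, take $t_{-1}=t_0=t$, let $x$ be the larger root of \eqref{eq:diag}, and let $t$ decrease from $t_*$ to $1$. Put $\Delta_{2j}=t_{j-1}-t_{j+1}$ and $\Delta_{2j+1}=t_j-t_{j+1}$, so that $\Delta_{-1}=0$. If $\Delta_j=0$, then $t_{j-i}=t_i$ for all $i$, and therefore $\Delta_{j+1}=-\Delta_{j-1}$.

At $t=t_*$ we have $x=1$ and $t_{j-1}t_{j+1}=t_j^2/(1+t_j^2)<t_j^2$. Hence $\Delta_j>0$ for all $j\geq0$. At $t=1$ we have $x>2$, so $\delta\coloneqq1/(1+x^2)<\frac15$. Then $t_1=1-\delta$ and $t_2>1-2\delta>\frac35$, so
\[
t_1t_3=1-\frac{2\delta}{1+t_2^2}>1-\tfrac32\delta>t_1^2 .
\]
Thus $\Delta_4<0$ at $t=1$.

So there is a first parameter $t\in(1,t_*)$ at which one of $\Delta_0,\dots,\Delta_n$ vanishes. All of them are nonnegative there. If $\Delta_j=0$ with $j<n$, then $\Delta_{j+1}=-\Delta_{j-1}\leq0$, so $\Delta_{j+1}=0$. Hence $\Delta_n=0$, which gives $t_n=t_0>1$, with $x>1$.

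(5) By the monotonicity in (2), the values $t\geq t_*$ for which \eqref{eq:diag} has real roots form a compact interval. The roots agree at its right end. The points above this interval therefore form a path from $\{x=1\}$ to $\{x'=1\}$.

Along this path, put $u=1+t^2\geq4$. Both roots are at most $1$ and their product is $1-2/u^2$, so $x\geq1-2/u^2\geq\frac78$. In particular $\chi(x,t)>\frac57$. The first flip produces $t'=\chi(x,t)/t>0$, and
\[
t'^2>\frac1{2(u-1)}\geq\frac8{3u^2}>\frac{16}{7u^2}>\frac{1-x^2}{1+x^2}.
\]
Thus $\chi(x,t')>0$, and the second flip also produces a positive number. The same holds for $x'$. These conditions are open, so we can extend the path slightly at both ends.
\end{proof}

\begin{lem}\label{lem:period}
If $A\geq15$, there are $a,b>0$ with $a+b=A\,s(a)s(b)$ and $ab=\chi(a,b)$. Consequently $(a,b,a)\in\Sigma$, and its successive coordinates along $123123\ldots$ alternate between $a$ and $b$.
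\end{lem}
\begin{proof}
The function $u^3\big(1+\frac14A^2(1-u)^2\big)$ vanishes at $0$ and exceeds $2$ at $\frac23$. So it equals $2$ at some $u\in(0,\frac23)$. Let $a,b$ have product $1-u$ and sum $\frac12Au(1-u)$. Then $(a+b)^2=2/u-u^2$. This exceeds $4(1-u)$, because $u(2-u)^2\leq\frac{32}{27}<2$. Hence $a$ and $b$ are real and positive. Moreover $(1+a^2)(1+b^2)=u^2+(a+b)^2=2/u$, which gives both equations.
\end{proof}

\end{document}
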